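\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\op}[1]{\textsf{#1}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Succinct Dynamic Tries in Constant Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trie with $n$ nodes over an alphabet of size $\sigma$ can be described in $\CC(n,\sigma)=n\log\sigma+O(n)$ bits. In 2001, Munro, Raman, and Storm asked for a fast dynamic trie whose size is close to this optimum. Constant-time solutions have been known only for $\sigma\le\polylog n$. For larger alphabets, the best succinct trie takes $O(\log\sigma/\log\log\sigma)$ time per operation.

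We give a succinct constant-time trie for every $\sigma\le\poly(n)$. For each $k\le\log^*n$, it supports navigation in $O(1)$ worst-case time, inserts and deletes leaves in $O(k)$ amortized expected time, and wastes $O(\log^{(k)}n)$ bits per node. This holds even against a stricter benchmark that depends on the degrees of the nodes. Against that benchmark, the tradeoff is optimal in the cell-probe model for polynomial alphabets.

If $\log\sigma=O(\log n/\log^{(k)}n)$ for some constant $k$, we reduce the space to $\CC(n,\sigma)+o(n)$ bits, still with constant-time operations. Our constructions build on the kick trees of Bender, Farach-Colton, Kuszmaul, Kuszmaul, and Liu.
\end{abstract}

\section{Introduction}

A \defn{trie} \cite{Fredkin}, also known as a \defn{cardinal tree}, is a rooted tree in which the children of each node carry distinct labels from an alphabet of size $\sigma$. Each node may also hold $b$ bits of data. One navigates a trie by moving to the parent, moving to the child with a given label, or listing the children. A dynamic trie also allows leaves to be inserted and deleted.

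The number of bits needed to distinguish the tries with $n$ nodes is
\[
\CC(n,\sigma)=\log\left(\frac{1}{(\sigma-1)n+1}\binom{\sigma n}{n}\right).
\]
A representation is \defn{succinct} if it uses $(1+o(1))(\CC(n,\sigma)+nb)$ bits. Static tries can be navigated in constant time using $\CC(n,\sigma)+o(n)$ bits \cite{RRS}.

The dynamic problem was first solved for binary trees. Munro, Raman, and Storm \cite{MRS} achieved $2n+o(n)$ bits with constant-time navigation and polylogarithmic amortized updates. The update time was lowered to $O((\log\log n)^{1+\epsilon})$ by Raman and Rao \cite{RR}, and to $O(1)$ by Farzan and Munro \cite{FM}.

Munro, Raman, and Storm left larger alphabets as an open problem. The best answer so far is that of Arroyuelo, Davoodi, and Satti \cite{ADS}, which builds on \cite{Arroyuelo,DR}. Their trie uses $n\log\sigma+2n+o(n\log\sigma)$ bits. Its operations take constant time if $\sigma\le\polylog n$ and $O(\log\sigma/\log\log\sigma)$ time otherwise, with amortized bounds for updates. For a polynomial alphabet, every step therefore takes nearly logarithmic time.

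Faster tries give up a constant factor in space. Jansson, Sadakane, and Sung \cite{JSS} use $O(n\log\sigma)$ bits and $\poly(\log\log n)$ time. The m-Bonsai trie \cite{PPR}, a successor of Bonsai \cite{DCW}, uses $(1+\beta)n(\log\sigma+O(1))$ expected bits and $\poly(1/\beta)$ expected time, assuming idealized hash functions. Recent work has greatly reduced the space of dynamic sets and arrays \cite{kick,KLZ,Domingues,BHKLZ}, but in those problems the stored items do not have to point to one another.

\paragraph{Constant time for every alphabet.}
We show that a succinct dynamic trie can run in constant time for every $\sigma\le\poly(n)$. Let $d_x$ be the number of children of node $x$, and define
\[
\BB(T)=\sum_{x\in T}\log\binom{\sigma}{d_x}.
\]
This quantity is at most $\CC(n,\sigma)$, and it is much smaller when the degrees are large. For any $k\le\log^*n$ and $b=O(\log n)$, we store the current trie $T$ in
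\[
\BB(T)+nb+O(n\log^{(k)}n)
\]
bits (Theorem~\ref{thm:main}). Navigation takes $O(1)$ worst-case time, and updates take $O(k)$ amortized expected time. No idealized hash functions are assumed. When $\sigma=n^{\Theta(1)}$, a lower bound of Li, Liang, Yu, and Zhou \cite{LLYZ} implies that every trie with this space guarantee needs time $\Omega(k)$ (Corollary~\ref{cor:lower}).

For slightly smaller alphabets, the waste per node can be made to vanish. If $\log\sigma+b=O(\log n/\log^{(k)}n)$ for a constant $k$, we achieve constant time with
\[
\CC(n,\sigma)+nb+o(n)
\]
bits (Theorem~\ref{thm:small}). This matches the static bound, and it improves on the space of \cite{ADS} for polylogarithmic alphabets as well.

As in \cite{MRS,RR,ADS}, nodes are accessed through fingers that walk along the trie. Unlike those structures, ours is randomized, lists children in an arbitrary order, and does not report subtree sizes. Some restriction on order is necessary: rank and select among the labels of a node's children cannot be maintained in constant time for large alphabets \cite{FS,PT}.

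\section{Overview of Results and Techniques}

\subsection{From kick trees to tries}

\paragraph{Kick trees.}
Bender, Farach-Colton, Kuszmaul, Kuszmaul, and Liu \cite{kick} keep an array completely full while spending very few bits to locate each item. Their \defn{$k$-kick tree} divides the array into nested bins, each of size polylogarithmic in the size of its parent. An item that is placed at a given depth is located relative to its bin at that depth. An insertion may evict one item per depth, and this is enough to keep almost all items in the smallest bins. The result is a hash table with $O(k)$-time updates and $O(\log^{(k)}n)$ wasted bits per key.

\paragraph{The difficulty of naming nodes.}
A trie can be stored as a hash table that maps a node's name and a label to the name of the child. Writing down that name wastes $\log n$ bits per node. Bonsai \cite{DCW} avoids this cost by using a node's position in the table as its name. But then a node can never be evicted: moving it changes the keys of its children, which moves them too, and so on down the subtree. Tables that never move their items waste $\Omega(\log\log n)$ bits per key \cite{DMPP}. Hashing also scatters siblings, which makes them hard to list.

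\paragraph{Two address spaces.}
We give each node two locations. Its \defn{cell} is a virtual address that serves as its name and changes only during occasional rebuilds. Its label and data are kept in a kick-tree hash table, with the cell as the key, and may be evicted freely. An unused cell then costs $O(1)$ bits instead of an entire slot. We can therefore afford a constant factor more cells than nodes, and we spend this slack on making navigation fast.

\subsection{Building the trie}

\paragraph{Links of constant average length (Section~\ref{sec:links}).}
A node keeps its children in blocks of consecutive cells, so it needs two-way links to those blocks. We allocate blocks through a tower of nested groups whose sizes shrink like the bins of a kick tree. A long link is shared by many cells, and the total cost is $O(1)$ bits per cell. Short pointers appear in earlier work on trees \cite{MRS,RR,tiny}, and Domingues \cite{Domingues} uses a related tower to store sequences. Our links can be followed in both directions in constant time. Their addresses are deterministic, which matters because the allocator's outputs become its later inputs.

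\paragraph{Growing a node without moving its children (Section~\ref{sec:trie}).}
When a node outgrows its block, it receives a block twice as large, and the older children stay where they are. A child's offset in its block encodes part of its label, as in quotienting \cite{Knuth}. A variant of the query routers of \cite{kick} directs each search to the correct block.

\paragraph{Subconstant waste (Section~\ref{sec:small}).}
For smaller alphabets, we pack many nodes into one. Decompositions into small subtrees are standard \cite{MRS,RR}, but ours must change only by adding and removing leaves of the contracted tree. Nodes of high degree can force many tiny subtrees. We pay for these with the bits saved by having many siblings, much as \cite{kick} pays for keys that share a prefix.

\subsection{Preliminaries}

\paragraph{Notation and machine model.}
Logarithms are binary, and the $k$-fold logarithm $\log^{(k)}$ is taken to be at least $1$. We write $n$ for the current number of nodes and $N$ for a sufficiently large upper bound on $n$. We use a word RAM with $\Theta(\log N)$-bit words and assume $\log\sigma+b=O(\log N)$. As in \cite{kick}, memory can be allocated and freed using $O(\log N)$-bit pointers.

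Fix a constant $\epsilon\in(0,1)$ and let $\gamma=\epsilon/4$. Our space bounds contain an additive $O(N^\epsilon)$, which covers the lookup tables. The introduction describes the case $n=N^{\Omega(1)}$, where a small enough $\epsilon$ makes this term negligible. Space bounds hold at any given moment with probability $1-1/\poly(N)$.

\paragraph{Operations.}
The user holds a constant number of \defn{fingers}, each on a node. The \defn{queries} \op{root}, \op{parent}, $\op{child}(a)$, \op{first-child}, and \op{next-sibling} move a finger or report that the destination does not exist. The queries \op{label} and \op{read} return the label and data of a node. The order of siblings is arbitrary and changes only during updates. The \defn{updates} insert a leaf, delete a leaf, or overwrite a node's data.

The sequence of updates, with each node identified by its string of labels, is assumed to be independent of our random bits. \defn{Amortized expected time $O(k)$} means that $Q$ updates, starting from a single node, take expected time $O(kQ+N^\epsilon)$, including preprocessing.

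\paragraph{Tools.}
We use two results from \cite{kick}.

\begin{theorem}[{\cite[Section 5.3]{kick}}]\label{thm:kick}
For every $k\ge1$, there is a resizable hash table for keys from a universe $U$ and values of $\lambda=O(\log|U|)$ bits with the following guarantees. Queries take $O(1)$ worst-case time. If the current number $m$ of keys satisfies $\log|U|=\Theta(\log m)$, then, with high probability in $m$, an insertion or deletion takes $O(k)$ time and the space is $\log\binom{|U|}{m}+m\lambda+O(m\log^{(k)}m)$ bits.
\end{theorem}

A table that fails is rebuilt, so updates also take $O(k)$ expected time. All of our universes have size $N^{\Theta(1)}$. We add $\lceil N^{\gamma/4}\rceil$ dummy keys to each table, so that the theorem always applies, with high probability in $N$. The dummies cost $O(N^{\gamma/4}\log N)$ bits and time per table.

\begin{lemma}[{\cite[Section 4.2]{kick}}]\label{lem:mini}
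An array of $K=\polylog N$ strings, each of $O(\log N)$ bits, can be stored in $O(K+\text{total length})$ bits, with reads and writes in $O(1)$ worst-case time. All such arrays share $O(N^\gamma)$ bits of lookup tables.
\end{lemma}

By keeping a plain array of pointers to these mini-arrays, we get the same guarantee for any $K$ between $N^{\Omega(1)}$ and $O(N)$. We call the result a \defn{variable-length array}.

\paragraph{Two counting bounds.}
Order the children of each node of $T$ by label. Then $2^{\BB(T)}$ is the number of tries that have the same ordered shape as $T$. It follows that $\BB(T)\le\CC(n,\sigma)$. If $T$ has $d$ leaves, all at depth $c$, then these tries spell different sets of $d$ strings of length $c$, and so
\begin{equation}\label{eq:digits}
\BB(T)\le\log\binom{\sigma^c}{d}.
\end{equation}

\section{The Linking Problem}\label{sec:links}

Consider cells $0,\ldots,M-1$, where $M$ may grow over time. A \defn{request} $(c,s)$, with $c<M$ and $2^s\le N^\gamma$, asks for a \defn{block} of $2^s$ consecutive unused cells. We call $c$ the \defn{owner} of the block and $s$ its \defn{class}. No pair is requested twice, and blocks are never freed. We are given a bound $Z$ on the total size of the blocks, where $N^\gamma\le Z\le O(N)$.

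The \defn{linking problem} is to serve the requests while supporting two queries. The query $\op{block}(c,s)$ returns the first cell of the corresponding block, if it exists. The query $\op{owner}(y)$ takes a cell $y$ in a block and returns the owner, the class, and the offset of $y$ in the block. We will use $O(Z)$ cells and $O(Z)$ bits.

\subsection{Allocating blocks through a tower}

\paragraph{Groups and pages.}
Let $p_0$ be the least power of two that is at least $N^{\gamma/2}$, and let $p_{i+1}$ be the least power of two that is at least $(\log p_i)^2$. Let $L$ be the last index before this sequence first drops below $2^{10}$. Then $p_i\ge4p_{i+1}$ for $i\le L$, and
\[
p_1=\Theta(\log^2N),\qquad p_2=\Theta((\log\log N)^2),\qquad p_L<2^{32}.
\]

An interval is \defn{aligned} if its first cell is a multiple of its length. For $1\le i\le L$, a \defn{depth-$i$ group} is an aligned interval of $p_i^2$ cells. There is a single depth-$0$ group, which contains every cell.

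For each class $s$ with $2^s\le p_i$, a depth-$i$ group holds a numbered list of \defn{pages}, initially empty. Each page is an aligned interval of $p_i$ cells, located anywhere. The last page in a list is \defn{open}. Depth-$0$ pages are called \defn{sheets}. Initially $M=p_0$, and this first sheet is reserved.

\paragraph{Serving a request.}
Given $(c,s)$, let $i(s)$ be the largest $i\le L$ with $p_i\ge2^s$. The depth-$i(s)$ group that contains $c$ cuts the next $2^s$ cells from its open class-$s$ page, and these cells form the block.

If a depth-$i$ group has no open class-$s$ page with room, it first obtains a new one. For $i=0$, it takes a fresh sheet by increasing $M$. For $i>0$, the enclosing depth-$(i-1)$ group cuts $p_i$ cells from its own open class-$s$ page, recursively.

We call an interval cut by a depth-$i$ group a \defn{depth-$i$ slice}. Slices of the same depth and class have the same size, which divides $p_i$. Hence slices are aligned, and a page is full when it is replaced.

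If $2^s>p_0$, we set $i(s)=0$ and use a run of fresh sheets as the block, which also counts as a depth-$0$ slice. In every case, all blocks that meet a given sheet have the same class.

\begin{lemma}\label{lem:cells}
At all times, $M=O(Z)$.
\end{lemma}
\begin{proof}
Each cell lies in the reserved sheet, in a block, or in the uncut part of an open page. For $i\ge1$, there are $M/p_i^2$ depth-$i$ groups, each with at most $1+\log p_i$ open pages. Therefore
\[
M\le Z+O(p_0\log N)+M\sum_{i=1}^L\frac{1+\log p_i}{p_i}.
\]
The $p_i$ are at least $2^{10}$ and differ by factors of at least four, so the sum is below $1/2$. Finally, $p_0\log N=O(Z)$.
\end{proof}

\subsection{Following links in constant time}

\paragraph{Links.}
For each slice we record a \defn{link}, which consists of its class, a source, and a target. If the slice is a block, the \defn{source} is its owner. Otherwise the source is the subgroup that received the slice, together with the slice's number in that subgroup's page list. The \defn{target} is the number of the page that was cut, together with the offset of the slice in that page.

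At depth $0$, sources and targets are absolute addresses. At depth $i\ge1$, the source is written relative to the group that cut the slice. This group serves at most $p_i^2$ requests of each class, so its page numbers are at most $p_i^2$. Thus a depth-$i$ link takes $O(\log p_i)$ bits for every $i$.

\begin{lemma}\label{lem:linkbits}
The links take $O(Z)$ bits in total.
\end{lemma}
\begin{proof}
Slices of the same depth are disjoint. For $i<L$, a depth-$i$ slice has at least $p_{i+1}\ge(\log p_i)^2$ cells, so these links take $O(M/\log p_i)$ bits. The sum over $i$ is $O(M)$, because $\log p_i\ge\sqrt{p_{i+1}/2}$ and the $p_i$ are geometrically separated. There are at most $M$ links of depth $L$, each of constant length.
\end{proof}

\paragraph{Answering queries.}
For $\op{block}(c,s)$, find the class-$s$ link with source $c$. Its target names a page of a group containing $c$. That page is the source of a link one depth higher in the tower. Continue up to depth $0$, and add up the offsets.

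For $\op{owner}(y)$, first read the class $s$ from a descriptor kept for $y$'s sheet. If the block is a run of sheets, the descriptor also gives its first cell. Otherwise the slices that contain $y$ are aligned intervals of known lengths. Their links, at depths $0,\ldots,i(s)$, identify successively smaller groups and finally the owner.

\paragraph{Storing the links.}
We store each link twice, so that it can be found either from its source or from the first cell of its slice.

Links of depths $0$ and $1$ go into a constant number of hash tables from Theorem~\ref{thm:kick}, with $k=2$. The universes have size $Z\polylog N$. There are $O(Z/p_1)$ links of depth $0$, each costing $O(\log N)$ bits. There are at most $m=O(Z/p_2)$ links of depth $1$, and their tables take
\[
O\left(m\log\frac{Z\polylog N}{m}+m\log\log N\right)=O(Z)
\]
bits. Each group of depth at most $1$ also keeps one counter per class, recording the number of slices it has cut. These counters and the sheet descriptors take $O(Z)$ bits.

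The remaining links are collected into strings. For each depth-$2$ group, an \defn{outgoing string} lists the links of depth at least $2$ whose sources lie in the group. For each aligned interval of $p_2$ cells, an \defn{incoming string} lists the links of depth at least $2$ whose slices lie in the interval. An outgoing string is ordered by depth $i$ and then by depth-$i$ group. An incoming string is ordered by depth $i$ and then by aligned interval of length $p_i$. A marker ends the list of each group or interval, and these markers take $O(M)$ bits altogether.

Each string has $\poly(p_2)=o(\log N)$ bits. We keep the strings in variable-length arrays, which take $O(Z)$ bits by Lemma~\ref{lem:linkbits}. One table lookup on one string now carries out all the steps of a query at depths $2$ and greater.

Requests are handled in the same way. The outgoing string determines how full the open pages of depth at least $2$ are, and hence which slices must be cut. All of these slices lie in a single depth-$2$ page. A request therefore changes one outgoing string, one incoming string, and $O(1)$ table entries and counters, and it initializes the descriptors of any fresh sheets. We have proved the following.

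\begin{theorem}\label{thm:links}
The linking problem can be solved with $O(Z)$ cells and $O(Z)$ bits. Queries take $O(1)$ worst-case time, and initialization and all requests take $O(Z)$ expected time in total. The addresses are a deterministic function of the requests. All blocks that meet a given sheet have the same class.
\end{theorem}

\section{An Optimal Dynamic Trie}\label{sec:trie}

We first handle short labels, with a few extra features that will be needed later. In a \defn{narrow trie}, each node $x$ has a \defn{width} $\ell_x$, chosen at its creation from two given integers in $[1,\gamma\log N]$. The labels of $x$'s children are $\ell_x$-bit strings. The node also has an integer \defn{type} $\tau_x\in[1,\log^3N]$, and it holds $\lambda(\tau_x)=O(\log N)$ bits of data, for a fixed function $\lambda$. Overwriting the data may change the type.

A narrow trie can also be taken apart. To \defn{release} a node is to discard its label and data. No updates are allowed after the first release, but \op{parent}, \op{first-child}, and \op{next-sibling} must still work everywhere. The query \op{child} must still work at nodes none of whose children has been released. Our space target is
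\[
\Lambda=\sum_x\bigl(d_x\ell_x-\log(d_x!)\bigr)+\sum_{x\text{ unreleased}}\lambda(\tau_x),
\]
where $d_x$ counts only the unreleased children of $x$.

Subsection~\ref{sec:epoch} builds a narrow trie that lasts for a limited number of updates. Subsection~\ref{sec:rebuild} removes that limit, and Subsection~\ref{sec:large} extends the result to long labels.

\subsection{A trie that lasts for one epoch}\label{sec:epoch}

An \defn{epoch} that starts with $n$ nodes has \defn{scale} $\nu=\max(n,\lceil N^\gamma\rceil)$. It inserts the existing nodes into an empty structure and then serves $\lceil\nu/2\rceil$ updates. It thus performs at most $2\nu$ insertions. A node that is deleted and reinserted counts as a new node.

At the start of the epoch, we draw a uniformly random permutation $\pi$ of $\{0,1\}^\ell$ for each of the two widths $\ell$. We store $\pi$ and $\pi^{-1}$ explicitly, which takes $O(N^\gamma)$ words and time.

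\paragraph{Assigning cells.}
We use Theorem~\ref{thm:links} with $Z=32\nu$. The root occupies cell $0$, and its data is stored separately. Consider a node $x$ of width $\ell$ in cell $c$, and let $t_x$ be the number of insertions made under $x$ so far in the epoch. The $j$-th such insertion has \defn{generation}
\[
s(j)=\min(\ell,\lceil\log j\rceil+2).
\]

A child of generation $s$ is placed in $\op{block}(c,s)$. We request this block if it does not exist yet. If an earlier occupant of $c$ left it behind, it is empty, and we reuse it. The blocks used by $x$ have total size at most $16t_x$, so the bound $Z$ is respected.

The \defn{home} of a child with label $a$ is the offset given by the first $s$ bits of $\pi(a)$. The child takes the first free cell at or after its home, proceeding cyclically within the block. The distance traveled is its \defn{displacement} $\delta$. If $s<\ell$, the block is at most one quarter full. If $s=\ell$, distinct labels have distinct homes, and $\delta=0$. A deletion frees the cell and moves nothing.

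\paragraph{Storing labels and data.}
A variable-length array holds a \defn{tag} for each cell. The tag of an occupied cell gives the node's displacement, type, width, and counter $t_x$. It also has one bit for each generation up to $s(t_x)$, indicating whether the node has any children of that generation.

Each sheet has one hash table from Theorem~\ref{thm:kick} for every type and label length. A node's key is its offset in the sheet. Its value consists of its data and the last $\ell-s$ bits of $\pi(a)$. Since all blocks in a sheet have the same class $s$, the values in any one table have the same length. Releasing a node deletes this entry and changes nothing else.

The query \op{parent} is now a call to \op{owner}. For \op{label}, we subtract the displacement from the node's offset in its block, modulo $2^s$. We then append the stored $\ell-s$ bits and apply $\pi^{-1}$.

\paragraph{Listing children.}
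We keep a bitmap of the occupied cells. Let $w=\Theta(\log N)$ be a power of two. A block with at most $w$ cells can be searched in this bitmap in constant time. A larger block is divided into runs of $w$ cells, and its nonempty runs are kept in a doubly linked list. This costs $O(1)$ bits per cell. The parent's tag identifies the next nonempty generation, so \op{first-child} and \op{next-sibling} take constant time.

\paragraph{Finding a child.}
Call $S=s(t_x)$ the \defn{current generation} of $x$. Divide all of $x$'s children into \defn{buckets} according to the first $S$ bits of $\pi(a)$. Bucket $u$ has a \defn{router}, which is stored in a second variable-length array at the $u$-th cell of the generation-$S$ block.

Let $f$ be the least number of further bits of $\pi(a)$ that suffice to distinguish the members of the bucket. For each member, the router lists those $f$ bits, the difference $S-s$ between generations, and the displacement, using self-delimiting codes. A member's home is a prefix of $u$, so its entry determines its cell.

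If a router would exceed $\gamma\log N$ bits, it is replaced by a flag for the rest of the generation. The members of a flagged bucket are kept in a \defn{backyard} hash table, which maps the pair $(c,a)$ to the child's cell using $O(\log N)$ bits per entry.

To answer $\op{child}(a)$, we obtain at most one candidate, either from the backyard or by a table lookup on the router. We then compare the candidate's label with $a$. This takes constant time and never errs.

An insertion or deletion recomputes one router from the labels of its members, in time $O(\mu^2)$ for a bucket of size $\mu$. When a generation $S$ begins, we clear the $2^S$ routers of its block and add the existing children one at a time. We then discard the old routers and any obsolete backyard entries.

\paragraph{Analyzing the space.}
Let $X$ be the number of bits used by displacements, routers, and backyard entries.

\begin{lemma}\label{lem:space}
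The structure uses $\Lambda+O(\nu+n\log^{(k)}N+\sum_x\log\tau_x+X+N^\epsilon)$ bits.
\end{lemma}
\begin{proof}
The links, bitmap, and lists take $O(\nu)$ bits. Since $\sum_xt_x\le2\nu$, the tags and routers take $O(\nu+\sum_x\log\tau_x+X)$ bits.

Next consider the values in the sheet tables. Sort the unreleased children of $x$ by time of insertion. The $j$-th of them has generation at least $s(j)$, and $s(j)\ge\log j$ because $j\le2^{\ell_x}$. Their stored label bits therefore number at most $d_x\ell_x-\log(d_x!)$. Including the data, the values take at most $\Lambda$ bits.

The keys of a table lie in a universe of size $2p_0$. If the table holds $m$ nodes of type $\tau$, the inequality $\log y\le y$ gives
\[
\log\binom{2p_0}{m}\le m\log\frac{2ep_0}{m}\le2m\log\tau+\frac{2ep_0}{\tau^2}.
\]
Summed over the types, the last term is $O(p_0)$ per sheet. The dummy keys take $N^{\gamma/4}\polylog N=O(p_0)$ bits per sheet. There are $O(\nu/p_0)$ sheets, and the remaining waste in Theorem~\ref{thm:kick} is $O(n\log^{(k)}N)$.
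\end{proof}

To bound $X$, fix a node $x$. Let $A_S$ be the set of all labels inserted under $x$ in generations up to $S$, including labels that are later deleted. This set does not depend on $\pi$, and $|A_S|\le2^S/4$ when $S<\ell$.

For an insertion $v$ under $x$, write $s_v$ and $\delta_v$ for its generation and displacement. For $S\ge s_v$, consider the labels in $A_S$ whose images share their first $S$ bits with the image of $v$'s label. Let $\mu_{v,S}$ be the number of these labels, and let $f_{v,S}$ be the number of further bits needed to distinguish them.

\begin{lemma}\label{lem:tails}
Each of $\delta_v$, $\mu_{v,S}$, and $f_{v,S}$ has second moment $O(1)$.
\end{lemma}
\begin{proof}
We show that each has an exponentially decaying tail. Condition on $\pi(a)$, where $a$ is the label of $v$. If a set of $V$ strings contains $\pi(a)$, then any $j$ given other labels all map into it with probability at most $(V/2^\ell)^j$.

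If $S=\ell$, then $\mu_{v,S}=1$ and $f_{v,S}=0$. Otherwise,
\[
\Pr[\mu_{v,S}>j]\le\binom{|A_S|}{j}2^{-Sj}\le4^{-j}.
\]
For $f_{v,S}>j$ to occur, two labels in $a$'s bucket must agree on $S+j$ bits. Summing separately over the pairs that include $a$ and those that do not, this has probability at most $|A_S|2^{-S-j}+|A_S|^22^{-2S-j}\le2^{-j}$.

For the displacement, assume $s=s_v<\ell$. Define the \defn{excess} of a cyclic interval of the block to be the number of labels of $A_s$ with homes in it, minus its length. Intervals may wrap around repeatedly, in which case homes count with multiplicity. Let $o(i)$ be the largest excess of a possibly empty interval that ends just before cell $i$. Let $q(i)$ be the number of current residents whose search for a free cell passed from $i-1$ to $i$.

We claim that $q(i)\le o(i)$ at all times. Deletions cannot increase $q(i)$. Suppose that an insertion with home $h$ passes into $i$. It leaves $q(h)$ unchanged, and all cells of $I=[h,i)$ are occupied. Each resident of $I$, and each resident counted by $q(i)$, either has its home in $I$ or is counted by $q(h)$. These two sets of residents are disjoint, since no search covers more than a quarter of the block. By induction,
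\[
q(i)\le o(h)+\operatorname{excess}(I)\le o(i).
\]

If $\delta_v\ge1$, apply this inequality to $v$ with $i=h+\delta_v$. Since $q(i)\ge1$, some interval $J\supseteq[h,i)$ has positive excess. Its length is less than $2^s$, because $|A_s|\le2^s/4$. Thus $J$ contains the home of $a$ and the homes of at least $|J|$ other labels. For $j\ge1$, a union bound gives
\[
\Pr[\delta_v\ge j]\le\sum_{y\ge j}y\binom{|A_s|}{y}\left(\frac{y}{2^s}\right)^y\le\sum_{y\ge j}y\left(\frac e4\right)^y.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:epoch}
The maximum of $X$ over an epoch has expectation $O(\nu)$, and the epoch takes $O(k\nu)$ expected time.
\end{lemma}
\begin{proof}
Fix a node $x$ and a bucket of generation $S$. Throughout that generation, the bucket's router has length $O(R)$, where
\[
R=\sum_v\bigl(1+f_{v,S}+(S-s_v)+\delta_v\bigr).
\]
The sum ranges over all insertions with $s_v\le S$ whose labels belong to the bucket. If the bucket is ever flagged, then $R=\Omega(\log N)$, so each of its backyard entries costs $O(R)$ bits. Empty routers and flags cost $O(1)$ bits per cell. Apart from these, $x$ never contributes more than a constant times
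\[
\sum_S\ \sum_{v:\,s_v\le S}\mu_{v,S}\bigl(1+f_{v,S}+(S-s_v)+\delta_v\bigr)
\]
to $X$, where $S$ ranges over the generations that $x$ reaches.

By Lemma~\ref{lem:tails} and the Cauchy--Schwarz inequality, each term has expectation $O(1+S-s_v)$. Let $t$ be the final value of $t_x$. For the $j$-th insertion we have $S-s_v\le1+\log(t/j)$. The expected sum is therefore
\[
O\left(\sum_{j=1}^t\bigl(2+\log(t/j)\bigr)^2\right)=O(t),
\]
and summing over $x$ gives $O(\nu)$.

For the running time, each pair $(v,S)$ causes at most two router computations, each of cost $O(\mu_{v,S}^2)$. Finding a free cell costs $O(1+\delta_v)$, and clearing routers costs $O(t)$ for node $x$. These costs also have expected sum $O(\nu)$. All other work amounts to $O(\nu)$ plus $O(\nu)$ hash-table updates. The operations on a hash table never depend on that table's own random bits, so each update takes $O(k)$ expected time.
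\end{proof}

\subsection{Rebuilding in place}\label{sec:rebuild}

\paragraph{Starting a new epoch.}
We create an empty structure with fresh random bits and traverse the old trie in preorder, moving a second finger through the new trie in step. At each node, we read its label and data, release it, and insert it into the new trie. The user's fingers are translated when their nodes are visited. The traversal needs no stack, since it uses only \op{parent}, \op{first-child}, and \op{next-sibling}.

Suppose that $d'$ of a node's $d$ children are still in the old structure and $d''=d-d'$ are in the new one. Since $\log(d'!)+\log(d''!)\ge\log(d!)-d$, the two values of $\Lambda$ add up to at most $n$ more than the value for the whole trie. Both scales are $O(n+N^\gamma)$. The rebuild therefore affects only the constants in Lemma~\ref{lem:space}.

\paragraph{Enforcing the bound on $X$.}
We keep track of $X$ and abandon an epoch whenever $X$ is about to exceed $C\nu$. By Lemma~\ref{lem:epoch} and Markov's inequality, a large enough constant $C$ makes this happen with probability at most $1/2$.

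If it happens during an ordinary update, we cancel the update, start a new epoch, and try again. Cancellation is possible because new routers are built before old ones are discarded. If it happens during a rebuild, we move the entries back and restart the rebuild. The old links, tags, and routers are still intact. We can thus traverse the new trie, use the old routers to find each node's old cell, and restore its entry.

Conditioned on everything before it, an attempt at an epoch costs $O(k\nu)$ in expectation and serves at least $\nu/2$ updates with probability at least $1/2$. The expected total cost is therefore $O(k)$ times the expected number of updates served. To let the last epoch finish, pad a sequence of $Q$ updates with $O(Q+N^\gamma)$ trivial writes. This gives a total of $O(k(Q+N^\gamma))$, and we obtain the following.

\begin{theorem}\label{thm:narrow}
A narrow trie can be stored in $\Lambda+O(n\log^{(k)}N+\sum_x\log\tau_x+N^\epsilon)$ bits, with queries in $O(1)$ worst-case time. Given the shared lookup tables, its creation and any $Q$ updates and releases take $O(k(Q+N^\gamma))$ expected time.
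\end{theorem}

\subsection{Large alphabets and optimality}\label{sec:large}

\begin{theorem}\label{thm:main}
Let $2\le\sigma\le\poly(N)$, $b=O(\log N)$, and $1\le k\le\log^*N$. There is a dynamic trie with $O(1)$ worst-case query time and $O(k)$ amortized expected update time that stores the current trie $T$ in
\[
\BB(T)+nb+O(n\log^{(k)}N+N^\epsilon)
\]
bits.
\end{theorem}
\begin{proof}
Choose a constant $c$ such that $\ell=\lceil(\log\sigma)/c\rceil\le\gamma\log N$, and write each label as $c$ digits of $\ell$ bits. Replace the edges leaving each node by the depth-$c$ trie that spells their labels. The original nodes get one type, with $b$ bits of data. The intermediate nodes get another, with no data, and are deleted when they lose their last child.

The result is a narrow trie with at most $cn$ nodes, and each operation becomes $O(c)$ operations on it. For $1\le d\le2^\ell$, we have
\[
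d\ell-\log(d!)\le d\log\frac{e2^\ell}{d}\le\log\binom{2^\ell}{d}+O(d).
\]
By \eqref{eq:digits}, the labels in the digit trie of an original node $x$ contribute at most $\log\binom{2^{c\ell}}{d_x}+O(d_x)$ to $\Lambda$. Since $2^{c\ell}\le2^c\sigma$, this is at most $\log\binom{\sigma}{d_x}+O(d_x)$. Hence $\Lambda\le\BB(T)+nb+O(n)$, and Theorem~\ref{thm:narrow} applies.
\end{proof}

Li, Liang, Yu, and Zhou \cite{LLYZ} prove the following in the cell-probe model with $\Theta(\log U)$-bit words (see also \cite{Domingues}). Let $U=m^{1+\Theta(1)}$ and $k\le\log^*m$. A dictionary that stores up to $m$ keys from $[U]$ in $\log\binom Um+O(m\log^{(k)}m)$ bits needs amortized expected time $\Omega(k)$ per operation.

\begin{corollary}\label{cor:lower}
Let $\sigma=N^{\Theta(1)}$ and $b=0$. Every dynamic trie that meets the space bound of Theorem~\ref{thm:main} needs amortized expected time $\Omega(k)$ per operation.
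\end{corollary}
\begin{proof}
Choose a constant $c$ with $U=\sigma^c\ge N^2$, and store up to $m=\lfloor(N-1)/c\rfloor$ keys as strings of length $c$. Each dictionary operation takes $O(1)$ trie operations. By \eqref{eq:digits}, the space is at most $\log\binom Um+O(m\log^{(k)}m)$.
\end{proof}

The corollary concerns the benchmark $\BB(T)$. We do not prove a matching bound for tries whose guarantee is stated only in terms of $\CC(n,\sigma)$.

\section{Subconstant Waste for Smaller Alphabets}\label{sec:small}

\begin{theorem}\label{thm:small}
Let $k\ge1$ satisfy $\log^{(k)}N=\omega(1)$, and suppose that $\log\sigma+b=O(\log N/\log^{(k)}N)$. There is a dynamic trie with $O(1)$ worst-case query time and $O(k)$ amortized expected update time that uses
\[
\CC(n,\sigma)+nb+O\left(\frac{n}{\log^{(k+2)}N}+N^\epsilon\right)
\]
bits.
\end{theorem}

Throughout this section, let
\[
r=\lceil\log^{(k+2)}N\rceil,\qquad\phi=r^2,\qquad\theta=2^\phi,\qquad\Delta=\theta^2.
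\]
We divide time into \defn{phases}. A phase that starts with $n$ nodes has scale $\nu=\max(n,\lceil N^\gamma\rceil)$. It inserts the existing nodes into an empty structure and then serves $\lceil\nu/2\rceil$ updates. Let $T^*$ be the tree of all nodes that are present at some time in the phase, with reinserted nodes counted as new. Then $|T^*|\le2\nu$.

\subsection{Packing nodes into clusters}

\paragraph{Spines and clusters.}
Each node is \defn{heavy} or \defn{light}. The root is heavy, and so is the parent of every heavy node. The heavy nodes are partitioned into downward paths called \defn{spines}, each with at most $\phi$ nodes. A \defn{cluster} consists of a spine and all the light subtrees hanging from it.

We maintain that every light subtree has fewer than $\phi$ nodes, and that every heavy node has at most $\Delta$ light children. A cluster then has at most $2\phi^2\Delta=2^{O(r^2)}=o(\log^{(k)}N)$ nodes, so it can be written down in $o(\log N)$ bits.

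Suppose that a leaf is inserted under a heavy node that already has $\Delta$ light children. The leaf is made heavy and starts a \defn{forced} spine. In every other case, the leaf is light. If its maximal light subtree now has $\phi$ nodes, we \defn{promote} the root $z$ of that subtree to be heavy. If $z$'s parent is the last node of a spine with fewer than $\phi$ nodes, then $z$ extends that spine. Otherwise $z$ starts a \defn{natural} spine and takes its subtree into a new cluster. A deletion just removes the leaf from its cluster.

These rules preserve the invariants. A newly created cluster has no clusters below it, and the same is true of a cluster that disappears.

\begin{lemma}\label{lem:spines}
At any time, there are $O(\nu/\phi)$ natural spines.
\end{lemma}
\begin{proof}
Let $H$ consist of the nodes whose subtrees in $T^*$ have at least $\phi$ nodes. Every promoted node lies in $H$. The tree $H$ has at most $2\nu/\phi$ leaves, so at most $4\nu/\phi$ of its nodes have a sibling in $H$.

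Let $z$ be the top of a natural spine, and suppose that it has no sibling in $H$. When $z$ was promoted, its parent had no other promoted child and was therefore last in its spine. That spine had $\phi$ nodes, and it still does, since they are all ancestors of $z$. Different such nodes $z$ have different parents, and hence determine different full spines. There are at most $n/\phi$ full spines.
\end{proof}

\paragraph{Encoding a cluster.}
Let $\kappa=\sigma\log\sigma-(\sigma-1)\log(\sigma-1)$. The standard estimate $\binom{\sigma n}{n}\ge2^{n\kappa}/(\sigma n+1)$ gives
\begin{equation}\label{eq:kappa}
n\kappa\le\CC(n,\sigma)+O(\log N).
\end{equation}
Define the \defn{crowding} of a trie to be the sum of those degrees that are at least $6\theta$. Crowded tries are rare, and so they have short descriptions.

\begin{lemma}\label{lem:count}
There are at most $(2/\sigma)\,2^{t(\kappa+1/\theta)-u\phi}$ tries with $t$ nodes and crowding $u$.
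\end{lemma}
\begin{proof}
Grow a random trie in which each possible child of each node is present independently with probability $1/\sigma$. Any particular $t$-node trie arises with probability
\[
\sigma^{-(t-1)}(1-1/\sigma)^{\sigma t-t+1}=(\sigma-1)2^{-t\kappa}.
\]
Give a node of degree $d$ weight $\theta^d$ if $d\ge6\theta$, and weight $1$ otherwise. A node has degree $d$ with probability at most $1/d!$. Its expected weight is therefore at most
\[
1+\sum_{d\ge6\theta}\frac{\theta^d}{d!}\le1+\sum_{d\ge6\theta}2^{-d}\le2^{1/\theta}.
\]
A $t$-node trie is determined by the list of its $t$ sets of child labels in preorder. Summing probability times the product of the weights over these tries thus gives at most $2^{t/\theta}$. Each trie of crowding $u$ contributes $(\sigma-1)2^{-t\kappa}\theta^u$, and $\sigma-1\ge\sigma/2$.
\end{proof}

A cluster with $t$ nodes and crowding $u$, counting only its own edges, has type $(t,u)$. We number the types so that $(t,u)$ receives a number that is $O(t^2)$. We encode the cluster by its index among the tries of its type, the last node of its spine, and the data of its nodes. By Lemma~\ref{lem:count}, this takes at most
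\begin{equation}\label{eq:cluster}
t(\kappa+b+1/\theta)-\log\sigma-u\phi+O(1+\log t)
\end{equation}
bits. Lookup tables of size $N^{o(1)}$ perform every operation on a cluster in constant time, including the split caused by a promotion.

\subsection{Storing the clusters}

\paragraph{The contracted trie.}
We use Theorem~\ref{thm:narrow} with parameter $k+2$. Each cluster becomes a node of width $\lceil\log\phi\rceil$, whose data is the cluster's encoding. Suppose that the $i$-th node of the spine has children outside the cluster. Then the cluster's node has a child with label $i-1$, called a \defn{port}. A port has width $\lceil\log\sigma\rceil$ and no data. Its children are the clusters hanging from that spine node, each with its original label.

A finger consists of a finger in the contracted trie and a preorder rank within the cluster. Moving between adjacent clusters takes two steps through a port. To list a node's children, we list those inside its cluster and then those of its port. An update rewrites one cluster and inserts or deletes at most two nodes of the contracted trie, each as a leaf. Every operation therefore reduces to $O(1)$ table lookups and $O(1)$ narrow-trie operations of the same kind.

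\paragraph{Starting a new phase.}
We copy the old structure into a new one, with fresh random bits, by a depth-first traversal. On reaching a cluster, we read it into registers, release its node, and insert its contents into the new structure. We leave a finger of the new structure on the last node of the copied spine.

We then visit the cluster's ports in decreasing order of label, walking that finger up the spine as we go, and copy the clusters below each port. Ports are never released. After returning from a subtree, we can therefore read the port's label and resume without a stack. The user's fingers are translated when their clusters are copied.

The rebuild performs $O(n)$ operations. By Theorem~\ref{thm:narrow}, a phase takes $O(k\nu)$ expected time, which is $O(k)$ per update.

\begin{lemma}\label{lem:smallspace}
At any time, the space is $\CC(n,\sigma)+nb+O(\nu/r+N^\epsilon)$ bits.
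\end{lemma}
\begin{proof}
We analyze a moment during a rebuild, with $T^*$ and $\nu$ referring to the phase that has just ended. At any other moment, the same argument applies with only one structure.

Call a node \defn{wide} if it has more than $\Delta$ children in $T^*$. There are at most $2\nu/\Delta$ wide nodes. Let $F$ be the number of current nodes that have a wide parent. In either structure, the top of a forced spine is such a node. By Lemma~\ref{lem:spines}, the total number of clusters, released or not, is
\[
m\le2F+O(\nu/\phi).
\]
There are at most $m$ ports. The cluster sizes $t$ sum to at most $2n$, and $\log t\le\log\phi+t/\phi$. Hence the port labels, the $O(1+\log t)$ terms in \eqref{eq:cluster}, and the waste in Theorem~\ref{thm:narrow} add up to $O(mr+\nu/\phi+N^\epsilon)$.

A port with $D$ unreleased children contributes $D\lceil\log\sigma\rceil-\log(D!)$ to $\Lambda$. The first term cancels, up to one bit per child, against the terms $-\log\sigma$ in the encodings \eqref{eq:cluster} of those children. If $D\ge6\theta$, then $\log(D!)\ge D\phi$, so the second term saves $\phi$ bits per child. Likewise, \eqref{eq:cluster} saves $\phi$ bits per child whenever a node has at least $6\theta$ children inside its own cluster.

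Apart from the $o(\log N)$ nodes in registers, each node is stored exactly once. The children of a wide node fall into at most four sets: those in its old cluster, below its old port, in its new cluster, and below its new port. Every such set of size at least $6\theta$ saves $\phi$ bits per member. Thus all but $24\theta$ children of each wide node yield this saving.

The total space is therefore at most
\[
n(\kappa+b+1/\theta)-\phi\left(F-\frac{48\theta\nu}{\Delta}\right)+O\left(Fr+\frac{\nu r}{\phi}+N^\epsilon\right).
\]
Since $\phi=r^2$ and $r=\omega(1)$, the terms involving $F$ have a nonpositive sum. The other error terms are $O(\nu/r+N^\epsilon)$, and \eqref{eq:kappa} completes the proof.
\end{proof}

Because $\nu=O(n+N^\gamma)$, Lemma~\ref{lem:smallspace} proves Theorem~\ref{thm:small}. Our two constructions together cover every alphabet.

\begin{corollary}
For every $2\le\sigma\le\poly(N)$ and $b=O(\log N)$, there is a dynamic trie with $O(1)$ worst-case query time and $O(1)$ amortized expected update time that uses $(1+o(1))(\CC(n,\sigma)+nb)+O(N^\epsilon)$ bits.
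\end{corollary}
\begin{proof}
Take $k=2$. If $\log\sigma+b\le\log N/\log\log N$, use Theorem~\ref{thm:small}. Otherwise use Theorem~\ref{thm:main}, whose waste $O(n\log\log N)$ is then $o(n(\log\sigma+b))$. In both cases the claim follows from \eqref{eq:kappa}, since $\kappa\ge\log\sigma\ge1$.
\end{proof}

\end{document}
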